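\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{metatheorem}[theorem]{Metatheorem}
\newtheorem{metadefinition}[theorem]{Metadefinition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\def\P{\mathrm{P}}
\def\TC{\mathrm{TC}}
\def\Sat{\mathrm{Sat}}
\def\Cl{\mathrm{Cl}}
\def\E{\mathsf{E}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\ACK{\mathcal{ACK}}
\def\bk{\mathbf{k}}
\def\bK{\mathbf{K}}
\def\bM{\mathbf{M}}
\def\bc{\mathbf{c}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\br{\mathbf{r}}
\def\monus{\mathbin{\dot{-}}}
\newcommand{\arr}[1]{\stackrel{#1}{\rightarrow}}
\newenvironment{proof}{\noindent\emph{Proof}: }{\hfill$\Box$\medskip}

\title{The Possible Lengths and Closure Properties\\ of Natural Number Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

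\begin{abstract}
Mayberry and Pettigrew showed that the natural number systems of Euclidean arithmetic, a finitary theory of finite sets, differ in length and in closure properties. We determine exactly which patterns occur. For a recursive sequence of systems, the table recording which arithmetical functions map which system into which is recursively enumerable and obeys three simple laws. We prove that every such table arises. It follows that some systems have no maximally powerful function, and that every countable partial order occurs among the lengths of the systems with any given closure class. We also characterise the functions that can be maximally powerful, and construct infinitely many pairwise incommensurable systems that cannot be lengthened.
\end{abstract}

Euclidean arithmetic ($EA$) is Mayberry's theory of finite sets \cite{jm}. It is too weak to prove Dedekind's theorem that all simply infinite systems are isomorphic. One natural number system may be longer than another, or incommensurable with it, and each is closed under some arithmetical functions and perhaps not under others. Length and closure are both cases of a single relation, $\M\arr{\varphi}\N$, which says that whenever $\M$ has a number of length $n$, $\N$ has a number of length $\varphi(n)$.

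The closest earlier work is that of Mayberry and Pettigrew \cite{mp}; see also \cite{rp10}. Building on Popham's theorem that the von Neumann and Zermelo systems are incommensurable, they construct ascending hierarchies of systems, and a system $\ACK$ closed under all arithmetical functions. They ask which functions can be maximally powerful in a system, and their final theorem shows that every \emph{regular} function can: roughly, every monotone $\varphi$ with $x<\varphi(x)\leq 2^x$. Pettigrew \cite{rp09} later settled the relation between an extension of $EA$ and $I\Delta_0+\mathrm{exp}$, but we know of no later advance on length and closure.

Our principal result, Metatheorem \ref{main}, replaces these examples by a complete description. The relations $\N_i\arr{\varphi}\N_j$, and their failures, can be prescribed for infinitely many systems and all functions at once, subject only to recursive enumerability and three necessary laws. In particular, length and closure are independent, except that systems of the same length have the same closure properties.

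Sections \ref{formal} and \ref{elem} recall the formal theory and translate our questions into elementary arithmetic. Section \ref{tables} states the principal result, and Sections \ref{scaffolds}--\ref{construction} prove it. In Section \ref{consequences} we draw its consequences and answer the question about maximally powerful functions.

Section \ref{maximal} concerns the hierarchies of \cite{mp}, which lengthen every system that is not closed under exponentiation. We show that no method can lengthen every system: $\ACK$ lies strictly below infinitely many systems of maximal length.

\section{The formal theory}\label{formal}

We use the formalism of \cite{mp}. The terms of $EA_0$ are built from $\varnothing$ and variables by pair set, union, power set $\P$, comprehension, replacement, and the epsilon fan, which collects the descending membership chains below a set and yields the transitive closure $\TC$. Its formulas have only bounded quantifiers. The axioms are those describing these operations, together with Extensionality, Foundation and Dedekind Finiteness. $EA_1$ is the first-order extension, with the same terms. It proves induction along linear orderings for $EA_0$ formulas, and admits recursions whose values lie in a set given in advance.

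Unless another theory is named, `provably' means provably in $EA_1$. Bold letters denote classical natural numbers. The \emph{standard model} consists of the hereditarily finite sets.

A \emph{global function} is given by a term without parameters. It is \emph{arithmetical} if, provably, the size of its value depends only on the sizes of its arguments. A \emph{natural number system} $\N$ is given by a closed term $a$ and a global function $\sigma$. Its \emph{numbers} are the empty ordering and the linear orderings $[a,\sigma(a),\ldots,b]$ in which each term after the first is obtained from its predecessor by $\sigma$. It is required that, provably, $\sigma(b)$ never occurs in such an ordering. Initial segments of numbers are numbers, and there is at most one number of each length.

\begin{metadefinition}
Let $\varphi$ be a unary arithmetical global function. We write $\M\arr{\varphi}\N$ if, provably, for every number $x$ of $\M$ there is a number of $\N$ of the same size as $\varphi(x)$. When $\varphi$ is the identity we write $\M\preceq\N$. The \emph{closure class} of $\N$ is $\Cl(\N)=\{\varphi:\N\arr{\varphi}\N\}$.\footnote{Nothing is lost by considering unary functions: closure under $\varphi(y_1,\ldots,y_r)$ is equivalent to closure under $x\mapsto\max\{\varphi(y_1,\ldots,y_r):y_1,\ldots,y_r\leq x\}$.}
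\end{metadefinition}

We write $\M\prec\N$ if $\M\preceq\N$ but not conversely, and call two systems \emph{incommensurable} if $\preceq$ fails in both directions. We shall need the following result of \cite[\S\S8--9]{mp}.

\begin{metatheorem}[Mayberry and Pettigrew]\label{bounding}
Suppose $A$ is an $EA_0$ formula and $EA_1\vdash\forall\vec x\,\exists y\,A(\vec x,y)$. Then there are a term $t$ and a number $\bk$ such that
\[
EA_1\vdash\forall\vec x\,[A(\vec x,t(\vec x))\ \&\ t(\vec x)\in\P^{\bk}(\TC(\{\vec x\}))].
\]
\end{metatheorem}

\section{$EA$ and elementary arithmetic}\label{elem}

Let $\E$ be the definitional extension of $I\Delta_0+\mathrm{exp}$ by symbols for the Kalm\'ar elementary functions. By a theorem of Homolka, the cardinalities in any model of $EA_1$ form a model of $I\Delta_0+\mathrm{exp}$ \cite[\S6]{mp}. Bounded quantification and minimisation over cardinalities are available in $EA_0$ \cite[\S5]{mp}. So each symbol of $\E$ translates effectively into an arithmetical global function, and induction on cardinalities holds for $EA_0$ formulas with parameters. We therefore use number variables freely in $EA_1$, for sets of which only the size matters, and write $|X|$ for the size of $X$.

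Put $2_0=1$ and $2_{t+1}=2^{2_t}$; in $\E$ this is a partial function with an elementary graph. Let $\exp_{\bk}$ be the $\bk$-th iterate of $x\mapsto2^x$, and let $\ell(x)$ be the least $t$ with $x\leq2_t$. Then $\E$ proves that $\ell$ is nondecreasing, that $2_{\ell(x)}$ exists, and that $\ell(2^x)\leq\ell(x)+1$. We use two standard facts, for which see \cite[Chapter V]{hp}. The first is Parikh's theorem for $\E$.
\begin{enumerate}
\item[(E1)] If $R$ is elementary and $\E\vdash\forall\vec x\,\exists y\,R(\vec x,y)$, then for some $\bc$, $\E$ proves that $y$ can be chosen with $\ell(y)\leq\ell(\max\vec x)+\bc$.
\item[(E2)] Every elementary relation is equivalent in $\E$ to a $\Sigma_1$ formula. There is an elementary relation $\Sat$ such that, for each $\Sigma_1$ formula $\alpha(x,y)$,
\[
\E\vdash\alpha(x,y)\equiv\exists w\,\Sat(\ulcorner\alpha\urcorner,x,y,w).
\]
\end{enumerate}

By a \emph{graph} we mean a coded directed graph on a finite ordered set of vertices, in which the predecessors of a vertex come before it in the order, and distinct vertices have distinct sets of predecessors. In $EA_1$, a \emph{decoration} of a graph is a function that assigns to each vertex the set of the values assigned to its predecessors. Induction along the vertices shows that a graph has at most one decoration, and that decorations are one-one. A set $X$ \emph{realises} the graph if it is the range of a decoration. This is an $EA_0$ condition, and it implies that $X$ is transitive.

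The next lemma uses the familiar representation of sets by pointed graphs; compare \cite{maclane}.

\begin{lemma}\label{graphs}\
\begin{enumerate}
\item[\emph{(i)}] Every model $A$ of $\E$ is the structure of cardinalities of a model $G(A)$ of $EA_1$ in which every graph is realised.
\item[\emph{(ii)}] From a unary arithmetical global function $\varphi$ we can compute a symbol $f$ of $\E$ such that $EA_1\vdash|\varphi(x)|=f(|x|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Work in $A$. Say that vertices $u,v$ of two graphs \emph{match} if every predecessor of either matches a predecessor of the other. This recursion fills in a bounded table, so it defines an elementary relation. By induction, matching is an equivalence relation, and it is the identity within any one graph. The elements of $G(A)$ are graphs with a distinguished vertex, identified when those vertices match. One is a member of another if its distinguished vertex matches a predecessor of the other's.

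From a pointed graph we can elementarily list its members without repetition. Conversely, from a coded list of pointed graphs we can elementarily form one with exactly those members. To do so, place the graphs side by side and merge each vertex with its earliest match. Then distinguish a vertex whose predecessors are just the old distinguished vertices, adding it if there is none.

It follows by simultaneous induction that every $EA_0$ term is evaluated by an elementary function of pointed graphs, and every $EA_0$ formula by an elementary relation. For pair set, union, power set, comprehension and replacement, list the required members and collect them. For the epsilon fan, list the descending paths, form the linear ordering that each determines, and collect these. The axioms for the operations, and Extensionality, hold by construction. Foundation holds because edges respect the order of the vertices. Functions in $G(A)$ correspond to coded maps between lists of members. So Dedekind Finiteness is the pigeonhole principle for coded maps, and counting members identifies the cardinal arithmetic of $G(A)$ with $A$. Finally, any graph is decorated by sending each vertex to the graph pointed at that vertex.

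(ii) Let $f(n)$ be the number of members of the pointed graph obtained by evaluating $\varphi$ at the graph of the von Neumann ordinal $n$. Let $B$ be any model of $EA_1$, and $A$ its structure of cardinalities.

Every transitive set in $B$ realises a graph: order its members by the sizes of their transitive closures, breaking ties arbitrarily, and code the membership table. Send $x\in B$ to the graph of $\TC(\{x\})$, pointed at $x$. By induction in $B$, vertices of two decorated graphs match if, and only if, they carry the same set. So this map identifies $B$ with a transitive substructure of $G(A)$, preserving sizes.

A subset in $G(A)$ of an element of $B$ is given by a coded set of vertices, and so belongs to $B$ by comprehension. Hence the two models agree on pair set, union and power set. They agree on the epsilon fan of $x$, since its members are subsets of $\P(\TC(x))$. By induction they agree on all $EA_0$ terms and formulas. As $\varphi$ is arithmetical in $G(A)$, the equation $|\varphi(x)|=f(|x|)$ holds there, and therefore in $B$. The completeness theorem gives the result.
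\end{proof}

Thus $EA_1$ proves the same arithmetical sentences as $\E$. From now on we identify arithmetical global functions with elementary functions.

\section{Arrow tables}\label{tables}

Given $f$, let $f^*(x)=\max\{f(y):y\leq x\}$. The indices below range over a fixed non-empty initial segment of the classical natural numbers, which may be all of them.

\begin{metadefinition}
An \emph{arrow table} is a family $(I_{ij})$ of sets of unary arithmetical global functions satisfying the following laws.
\begin{enumerate}
\item[\emph{(T1)}] The constant $0$ lies in $I_{ij}$, and $x\mapsto x+1$ lies in $I_{ii}$.
\item[\emph{(T2)}] If $f\in I_{ij}$ and $g\in I_{jk}$, then $g\circ f\in I_{ik}$.
\item[\emph{(T3)}] If $f,g\in I_{ij}$ and, provably, $h(x)\leq\max(f^*(x),g^*(x))$ for all $x$, then $h\in I_{ij}$.
\end{enumerate}
The table is \emph{recursively enumerable (r.e.)} if the set of triples $(i,f,j)$ with $f\in I_{ij}$ is, functions being given by their defining terms.
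\end{metadefinition}

The laws imply that $I_{ii}$ contains the identity, and that $I_{ij}$ contains all constants and is closed under $f\mapsto f^*$, finite maxima, and provable equality.

\begin{metatheorem}[Representation Theorem]\label{main}
For any family $(I_{ij})$ of sets of unary arithmetical global functions, the following are equivalent.
\begin{enumerate}
\item[\emph{(1)}] There is a recursive sequence $(\N_i)$ of natural number systems such that, for all $i$, $j$ and $\varphi$,
\[
\N_i\arr{\varphi}\N_j\mbox{ if, and only if, }\varphi\in I_{ij}.
\]
\item[\emph{(2)}] $(I_{ij})$ is an r.e.\ arrow table.
\end{enumerate}
\end{metatheorem}

That (1) implies (2) is easy. The family is r.e.\ because it is defined by provability, and (T1) and (T2) are immediate. For (T3), given a number of $\N_i$ of length $x$, choose $y\leq x$ with $h(x)\leq f(y)$ or $h(x)\leq g(y)$. The initial segment of length $y$ yields a number of $\N_j$ of length at least $h(x)$, which we shorten to length $h(x)$.

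The converse occupies the next three sections. We shall attach to the $n$-th number of $\N_i$ a collection of towers of singletons. Their heights will record how cheaply other numbers can be reached from it using the functions in the table. Since a global function can raise such towers only by a fixed amount, no unwanted arrow will hold.

\section{Scaffolds}\label{scaffolds}

It is easier to describe the sets from which a system is built than to describe its successor function.

\begin{metadefinition}
A \emph{scaffold} is an $EA_0$ formula $\Phi(X,n)$ such that, for some $\bk$, the following are provable.
\begin{enumerate}
\item[\emph{(a)}] For each $n$ there is at most one $X$ with $\Phi(X,n)$. If there is one, we call it $X_n$; it is transitive, and $n\leq|X_n|$.
\item[\emph{(b)}] $X_0$ exists.
\item[\emph{(c)}] If $X_n$ exists and $m\leq n+1$, then $X_m$ exists and $X_m\subseteq\P^{\bk}(X_n)$.
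\end{enumerate}
\end{metadefinition}

\begin{lemma}\label{scaffold}
Let $(X_n)$ be a scaffold.
\begin{enumerate}
\item[\emph{(i)}] We can effectively find a natural number system which, provably, has a number of length $n$ if, and only if, $X_n$ exists.
\item[\emph{(ii)}] Let $\Psi$ be an $EA_0$ formula such that, provably, whenever $X_n$ exists there is exactly one $Y$ with $\Psi(Y,n)$. Then for some $\bK$, provably, this $Y$ is a subset of $\P^{\bK}(X_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When $X_n$ exists, let $t_n$ be the ordered pair
\[
(X_n,\{Y\subseteq X_n:|Y|=n\}).
\]
The relation $t=t_n$ is $EA_0$, and $t_n$ determines $n$ because its second coordinate is non-empty. By (c), $t_m\in\P^{\bk+4}(X_n)$ for all $m\leq n+1$. So the global function
\[
\sigma(t)=\bigcup\{t'\in\P^{\bk+4}(\TC(t)):(\exists n\leq|\TC(t)|)[t=t_n\ \&\ t'=t_{n+1}]\}
\]
takes $t_n$ to $t_{n+1}$. By Metatheorem \ref{bounding}, $t_0$ is the value of a closed term. Both that term and $\bk$ can be found by searching through proofs.

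By induction, any non-empty ordering generated from $t_0$ by $\sigma$ has the form $[t_0,\ldots,t_{n-1}]$. In that case $X_n$ exists and $t_n$ is a new term, so we have a natural number system. Conversely, if $X_n$ exists, the $t_m$ with $m<n$ can be separated from $\P^{\bk+4}(X_n)$ and ordered by their indices.

(ii) Represent $n$ by a subset $U$ of $X=X_n$, and apply Metatheorem \ref{bounding} with arguments $X$ and $U$. Since $X$ is transitive, $\TC(\{X,U\})\subseteq\P(X)$. So $Y\in\P^{\bK+1}(X)$ for some $\bK$.
\end{proof}

\section{A slow superexponential function}\label{slow}

To build the $n$-th set of a scaffold we must evaluate the functions in the table, and no one elementary function need bound the cost of doing so. We could allow that set to have superexponential size. But its existence might then imply inequalities that $\E$ cannot prove, and these could produce unwanted arrows. We need a function that outgrows every elementary function, although its totality has no new $\Pi_1$ consequences.\footnote{The self-reference below is of the kind used to produce partially conservative sentences; see Guaspari \cite{dg}. Slowed versions of fast-growing functions are used for other purposes in \cite{frw} and \cite{af}.}

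\begin{lemma}\label{clock}
There is a partial function $S(n)=2_{\tau(n)}$ with an elementary graph such that, writing $\rho(n)=\tau(n)-\ell(n)$, $\E$ proves the following for each $\bk$, on the assumption that $S(n)$ exists.
\begin{enumerate}
\item[\emph{(i)}] $\min(\bk,\ell(n))\leq\rho(n)\leq\ell(n)$.
\item[\emph{(ii)}] If $\ell(n')\leq\ell(n)+\bk$, then $S(n')$ exists and $\tau(n')\leq\tau(n)+2\bk$.
\item[\emph{(iii)}] If $\ell(n')\leq\ell(n)+\bk$ and $\rho(n')<\ell(n')$, then $\rho(n)\leq\rho(n')+\bk$.
\end{enumerate}
Moreover, let $\E^+$ be $\E$ together with the statement that $S$ is total. Then
\begin{enumerate}
\item[\emph{(iv)}] every $\Pi_1$ theorem of $\E^+$ is a theorem of $\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a sentence $\theta$, call $(p,w)$ an \emph{alarm} if $p$ codes an $\E$-proof of $\theta\supset\neg\alpha$, where $\alpha$ is a $\Sigma_1$ sentence and $\Sat(\ulcorner\alpha\urcorner,0,0,w)$. Say that $t$ \emph{suffices for $n$} if
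\[
2\ell(n)\leq t,\quad\mbox{or}\quad p+\ell(\max(n,w))\leq t\mbox{ for some alarm }(p,w).
\]
Let $S(n)=s$ mean that $s=2_t$, where $t$ is the least number that suffices for $n$. The relevant alarms have $p\leq t$ and $w\leq2_t$, so this relation is elementary in $n$, $s$ and the code of $\theta$. If $t$ suffices for $n$ and $2_t$ exists, then $S(n)$ exists, by bounded minimisation. By the diagonal lemma, choose $\theta$ so that $\E$ proves it equivalent to the totality of the function $S$ defined from it.

Suppose that $\bp$ really codes a proof of $\theta\supset\neg\alpha$, with $\alpha$ a $\Sigma_1$ sentence. Argue in $\E$, assuming $\alpha$. There is then an alarm $(\bp,w)$. For any $n$, the number $t=\bp+\ell(\max(n,w))$ suffices for $n$, and $2_t$ exists because $\bp$ is classical. So $\theta$ holds, and hence $\neg\alpha$. This shows that $\E\vdash\neg\alpha$, which proves (iv).

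It also shows that $\E$ refutes the existence of an alarm $(\bp,w)$. The same is trivially true if $\bp$ codes no proof of the required form. So, for each $\bk$, $\E$ proves that all alarms have $p\geq\bk$. This gives the first inequality in (i). The second holds because $2\ell(n)$ suffices for $n$.

For (ii), observe that $\tau(n)+2\bk$ suffices for $n'$, and that $2_{\tau(n)+2\bk}=\exp_{2\bk}(S(n))$ exists.

In (iii) we have $\tau(n')<2\ell(n')$. So some alarm $(p,w)$ satisfies $p+(\ell(w)\monus\ell(n'))\leq\rho(n')$, where $\monus$ is truncated subtraction. The same alarm gives
\[
\rho(n)\leq p+(\ell(w)\monus\ell(n))\leq\rho(n')+\bk,
\]
as required.
\end{proof}

Note that $n\leq S(n)$. Also, by (ii) with $\bk=0$, if $S(n)$ exists and $m\leq n$, then $S(m)$ exists and $S(m)\leq S(n)$.

\section{Systems with a prescribed arrow table}\label{construction}

Fix an r.e.\ arrow table $(I_{ij})$. We first define the heights of our towers, working in $\E$, and then build the towers in $EA_1$.

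\subsection{Heights}

Let $g\in I_{ij}$, and let $\bq$ code a $\Sigma_1$ formula equivalent in $\E$ to $y\leq g(x)$. By (E1), applied to $g$ and to the witness in (E2), there is $\bc$ such that $\E$ proves
\[
y\leq g(x)\ \equiv\ \exists w\,[\ell(\max(y,w))\leq\ell(x)+\bc\ \&\ \Sat(\bq,x,y,w)].
\]
Fix a machine which, on input $(i,g,j)$, waits for $g$ to be enumerated into $I_{ij}$, computes $\bq$, finds such a $\bc$ by searching through proofs, and halts. A \emph{rule} is the code $k>0$ of a halting computation of this machine, the coding being such that $k$ exceeds the number $\bc$ found. Being a rule is an elementary property, and the data $i_k$, $j_k$, $q_k$ are elementary functions of $k$. For a classical rule $\bk$, let $g_{\bk}$ be the function in its input.

A \emph{step by the rule $k$} leads from $(i_k,x)$ to $(j_k,y)$, and is witnessed by a number $w$ such that
\[
\ell(\max(y,w))\leq\ell(x)+k\ \ \&\ \ \Sat(q_k,x,y,w).
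\]
For a classical rule $\bk$, $\E$ proves that such a step exists if, and only if, $y\leq g_{\bk}(x)$. A \emph{path} is a coded sequence of consecutive steps with their witnesses. Its \emph{weight} is the sum of the rules used. The empty path leads from any pair to itself and has weight $0$.

Suppose that $S(n)$ exists, and let $z=\langle j,m\rangle$ under the Cantor pairing. Let $d_i(n,z)$ be the least weight of a path from $(i,n)$ to $(j,m)$ if there is one of weight less than $\rho(n)$, and let it be $\rho(n)$ otherwise. Define the \emph{height}
\[
H_i(n,z)=\tau(\min(n,m))\monus(\ell(z)+d_i(n,z)).
\]
A path from $(i,n)$ of weight at most $\rho(n)$ has at most $\rho(n)$ steps, and all its numbers $y$ and $w$ are at most $2_{\ell(n)+\rho(n)}=S(n)$. So $d_i(n,z)$ and $H_i(n,z)$ are elementary functions of $i$, $n$, $z$ and $S(n)$. Clearly $H_i(n,z)=0$ whenever $z\geq S(n)$.\footnote{Two borrowed ideas lie behind this definition. Giving increasing weights to infinitely many generators is the usual way to metrise a countably generated coarse structure; see \cite{jr}. Representing a point by its distances to other points is the idea of the Fr\'echet--Kuratowski embedding.}

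\begin{lemma}\label{upper}
If $g\in I_{ij}$, there is $\bK$ such that $\E$ proves the following. If $S(n)$ exists and $n'\leq g(n)$, then $S(n')$ exists, $S(n')\leq\exp_{\bK}(S(n))$, and
\[
H_j(n',z)\leq H_i(n,z)+\bK\quad\mbox{for all }z.
\]
\end{lemma}

\begin{proof}
Let $\bk$ be a rule with input $(i,g,j)$, and put $\bK=3\bk$. There is a step by $\bk$ from $(i,n)$ to $(j,n')$, so $\ell(n')\leq\ell(n)+\bk$. Lemma \ref{clock}(ii) gives the claims about $S(n')$. Writing $m$ for the second coordinate of $z$, it also gives
\[
\tau(\min(n',m))\leq\tau(\min(n,m))+2\bk.
\]
We may assume that $H_j(n',z)>0$. Put $r=d_j(n',z)$. It remains to show that $d_i(n,z)\leq r+\bk$.

If $r<\rho(n')$, there is a path of weight $r$ from $(j,n')$ to the pair coded by $z$, and we prefix the step by $\bk$ to it. Otherwise $r=\rho(n')$. Since $H_j(n',z)>0$ and $m\leq z$,
\[
r<\tau(\min(n',m))-\ell(z)\leq2\ell(\min(n',m))-\ell(m)\leq\ell(n').
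\]
So Lemma \ref{clock}(iii) gives $d_i(n,z)\leq\rho(n)\leq r+\bk$.
\end{proof}

\begin{lemma}\label{lower}
If $\E^+\vdash\forall n\forall z\,[H_j(f(n),z)\leq H_i(n,z)+\bK]$, then $f\in I_{ij}$.
\end{lemma}

\begin{proof}
Choose $\bc$ so that $\E\vdash\ell(\langle j,m\rangle)\leq\ell(m)+\bc$. Argue in $\E^+$. Put $m=f(n)$ and $z=\langle j,m\rangle$, and suppose that $m>2_{\bK+\bc}$. We have $d_j(m,z)=0$, so by Lemma \ref{clock}(i)
\[
H_j(m,z)=\tau(m)-\ell(z)\geq\rho(m)-\bc\geq\bK+1.
\]
By hypothesis, then, $H_i(n,z)>0$, and
\[
H_j(m,z)-\bK\leq H_i(n,z)=\tau(\min(n,m))-\ell(z)-d_i(n,z)\leq H_j(m,z)-d_i(n,z).
\]
Hence $d_i(n,z)\leq\bK$. As in the last proof, $H_i(n,z)>0$ also implies that $d_i(n,z)<\ell(n)$. Therefore
\[
d_i(n,z)<\min(\bK+1,\ell(n))\leq\rho(n),
\]
and so there is a path of weight at most $\bK$ from $(i,n)$ to $(j,m)$.

Now return to the metatheory. Only finitely many sequences of rules $\bk_1,\ldots,\bk_r$ of total weight at most $\bK$ lead from the index $i$ to the index $j$. For each, form $g_{\bk_r}^*\circ\cdots\circ g_{\bk_1}^*$, taking the identity for the empty sequence when $i=j$. Let $F$ be the maximum of these functions and the constant $2_{\bK+\bc}$. By the laws, $F\in I_{ij}$.

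The argument above shows that $\E^+\vdash\forall n\,[f(n)\leq F(n)]$. By Lemma \ref{clock}(iv), $\E$ proves this too. So $f\in I_{ij}$ by (T3).
\end{proof}

\subsection{Towers}

Let $s\geq1$, and let $H$ be a coded function on the numbers below $s$, extended by $0$ elsewhere. The graph $\Gamma(s,H)$ has vertices $o$ and $o'$, followed in lexicographic order by the pairs $(z,h)$ with $z<s$ and $h\leq H(z)$. The vertex $o$ has no predecessors, and $o'$ has just $o$. The predecessors of $(z,0)$ are $o$, $o'$ and those $(y,0)$ for which the $y$-th bit of $z$ is $1$. The only predecessor of $(z,h+1)$ is $(z,h)$.

These sets of predecessors are all different, so we do have a graph. If it is realised, the sets $a_{z,h}$ decorating the pairs satisfy
\begin{align*}
a_{z,0}&=\{\varnothing,\{\varnothing\}\}\cup\{a_{y,0}:\mbox{the $y$-th bit of $z$ is }1\},\\
a_{z,h+1}&=\{a_{z,h}\}.
\end{align*}
The first equation is Ackermann's coding, altered so that the foot of one tower never lies in another.

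\begin{lemma}\label{towers}
For each $\bK$ the following is provable. Suppose that $X$ realises $\Gamma(s,H)$.
\begin{enumerate}
\item[\emph{(i)}] If $s'\leq\exp_{\bK}(s)$ and $H'(z)\leq H(z)+\bK$ for all $z$, then $\Gamma(s',H')$ is realised by a subset of $\P^{2\bK}(X)$.
\item[\emph{(ii)}] If $\Gamma(s',H')$ is realised by a subset of $\P^{\bK}(X)$, then $H'(z)\leq H(z)+\bK$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose the $a_{z,0}$ with $z<u$ are given by a function with values in a transitive set $Y\supseteq X$. Then the first equation extends this function to all $z<2^u$, with values in $\P(Y)$. Doing this $\bK$ times, we obtain $a_{z,0}\in\P^{\bK}(X)$ for all $z<s'$. For $h\leq H'(z)$, we obtain $a_{z,h}$ from $a_{z,\min(h,H(z))}\in\P^{\bK}(X)$ by taking singletons at most $\bK$ times. This defines a decoration with values in $\P^{2\bK}(X)$.

(ii) By induction, the two decorations agree on common vertices. So together they decorate $\Gamma(\max(s,s'),\max(H,H'))$, and distinct vertices of that graph carry distinct sets. If $H'(z)>H(z)+\bK$, then $a_{z,H(z)+\bK+1}\in\P^{\bK}(X)$. Removing $\bK$ pairs of braces gives $a_{z,H(z)+1}\in X$. This is impossible, since $(z,H(z)+1)$ is not a vertex of $\Gamma(s,H)$.
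\end{proof}

\noindent\emph{Proof that (2) implies (1) in Metatheorem \ref{main}}: Let $X^i_n$ be the set, if there is one, that realises
\[
\Gamma(S(n),\,z\mapsto H_i(n,z)).
\]
Such a set has at least $S(n)$ members, and the graph is an elementary function of $i$, $n$ and $S(n)$. So $X=X^i_n$ is an $EA_0$ formula: we need only search for $S(n)$ among the numbers up to $|X|$.

By Lemmas \ref{upper} and \ref{towers}(i), for each $g\in I_{ij}$ there is $\bK$ such that, provably,
\begin{equation}\label{arrow}
\mbox{if $X^i_n$ exists and $n'\leq g(n)$, then $X^j_{n'}$ exists and }X^j_{n'}\subseteq\P^{2\bK}(X^i_n).
\end{equation}
Taking $j=i$ and $g(n)=n+1$ gives clause (c) in the definition of a scaffold. Clause (a) holds because $n\leq S(n)$. Clause (b) holds because $S(0)=1$ and $H_i(0,z)=0$, so that $X^i_0$ is the von Neumann ordinal $3$. Let $\N_i$ be the system given by Lemma \ref{scaffold}(i). The sequence $(\N_i)$ is recursive, and by (\ref{arrow}) we have $\N_i\arr{g}\N_j$ for every $g\in I_{ij}$.

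Conversely, suppose that $\N_i\arr{f}\N_j$. Then, provably, $X^j_{f(n)}$ exists whenever $X^i_n$ does. By Lemmas \ref{scaffold}(ii) and \ref{towers}(ii), there is $\bK$ such that, provably,
\[
\mbox{if $X^i_n$ exists, then }\forall z\,[H_j(f(n),z)\leq H_i(n,z)+\bK].
\]
Let $A$ be any model of $\E^+$. In $G(A)$ every $S(n)$ exists and every graph is realised, so every $X^i_n$ exists. Hence the inequality holds in $A$ for all $n$ and $z$. By the completeness theorem $\E^+$ proves it, and Lemma \ref{lower} gives $f\in I_{ij}$. \hfill$\Box$

\section{Closure properties and lengths}\label{consequences}

Call a set of unary arithmetical global functions an \emph{ideal} if it is an arrow table with a single index. The Representation Theorem gives at once:

\begin{corollary}\label{ideals}
The closure classes of natural number systems are exactly the r.e.\ ideals.
\end{corollary}

\begin{corollary}\label{indep}
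Let $\sqsubseteq$ be an r.e.\ preorder on the indices. Let $(C_i)$ be a uniformly r.e.\ sequence of ideals such that $C_i=C_j$ whenever $i\sqsubseteq j\sqsubseteq i$. Then there is a recursive sequence of natural number systems such that $\Cl(\N_i)=C_i$, and $\N_i\preceq\N_j$ if, and only if, $i\sqsubseteq j$.
\end{corollary}

\begin{proof}
Let $(I_{ij})$ be the least arrow table such that $C_i\subseteq I_{ii}$, and such that $I_{ij}$ contains the identity whenever $i\sqsubseteq j$. It is r.e. To bound it from above, define
\[
J_{ij}=\begin{cases}
C_i&\mbox{if }i\sqsubseteq j\sqsubseteq i,\\
\mbox{all unary arithmetical functions}&\mbox{if }i\sqsubseteq j\not\sqsubseteq i,\\
\mbox{those provably bounded by a numeral}&\mbox{if }i\not\sqsubseteq j.
\end{cases}
\]
Laws (T1) and (T3) clearly hold. For (T2), let $f\in J_{ij}$ and $g\in J_{jk}$. If $i\not\sqsubseteq j$ or $j\not\sqsubseteq k$, then $g\circ f$ is provably bounded by a numeral, and so lies in $J_{ik}$. Otherwise $i\sqsubseteq j\sqsubseteq k$, and either $J_{ik}$ contains every function or all three sets equal $C_i$.

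Hence $I_{ij}\subseteq J_{ij}$. So $I_{ii}=C_i$, and $I_{ij}$ contains the identity only if $i\sqsubseteq j$. Now apply Metatheorem \ref{main}.
\end{proof}

All the hypotheses of this corollary are plainly necessary. For an application, recall that the countable atomless Boolean algebra has a recursive presentation, and that every countable partial order embeds in it. So, for any system $\N$, every countable partial order embeds in the lengths of the systems with closure class $\Cl(\N)$. This holds even among the systems closed under exponentiation, on which the hierarchies of \cite[\S12]{mp} collapse.

We turn to maximal power. Let $\varphi$ be provably nondecreasing above some classical number. As in \cite[\S11]{mp}, $\varphi$ is \emph{maximally powerful} in $\N$ if $\varphi\in\Cl(\N)$ and, for each $\psi\in\Cl(\N)$, there are $\br$ and $\bM$ such that, provably, $\psi(n)<\varphi^{\br}(n)$ whenever $n\geq\bM$ is the length of a number of $\N$.

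\begin{corollary}
There is a natural number system in which no function is maximally powerful.
\end{corollary}

\begin{proof}
Consider the functions $\mu_{\bk}(x)=\exp_{\bk}(\log^{\bk}(x)+1)$ of \cite[\S12.1]{mp}, where $\log x$ is the least $y$ with $x\leq2^y$. We have
\[
\mu_{\bk}^{\br}(x)=\exp_{\bk}(\log^{\bk}(x)+\br)\quad(\br\geq1),\qquad\mu_{\bk+1}(x)\geq\exp_{\bk}(2\log^{\bk}(x)).
\]
So $\mu_{\bk+1}$ eventually exceeds every iterate of $\mu_{\bk}$.

The least ideal containing all the $\mu_{\bk}$ is r.e., and so is $\Cl(\N)$ for some $\N$. By induction on its generation, each member $\varphi$ is eventually bounded, in the standard model, by an iterate of some $\mu_{\bk}$. In that model $\N$ has numbers of every length, and no iterate of $\varphi$ eventually exceeds $\mu_{\bk+1}\in\Cl(\N)$.
\end{proof}

The question raised in \cite[\S14]{mp} is which functions \emph{are} maximally powerful in some system. Given $\varphi$, put $g(n)=\max(\varphi^*(n),n+1)$, and let $\nu(n)$ be the least $t$ with $n\leq g^t(0)$. The function $\nu$ is elementary, since the iteration may be cut off at $n$.

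\begin{metatheorem}\label{maxpow}
Let $\varphi$ be provably nondecreasing above some classical number. Then $\varphi$ is maximally powerful in some natural number system if, and only if, for some $\bc$,
\[
\E\vdash\forall n\,[\,n\geq\bc\ \&\ 2_{\bc\nu(n)}\mbox{ exists}\ \supset\ n<\varphi(n)\,].
\]
\end{metatheorem}

\begin{proof}
Choose $\bM$ so that, provably, $\varphi^*(n)\leq\max(\varphi(n),n)$ for $n\geq\bM$. Write $V_t$ for the $t$-th level of the cumulative hierarchy, so that $|V_{t+1}|=2_t$.

Suppose the condition holds. Enlarging $\bc$, we may assume that $\bc>\bM$ and that, provably, $\ell(g(n))\leq\ell(n)+\bc$. Then $\ell(n)\leq\bc\nu(n)$. Also $\nu$ is nondecreasing, and $\nu(g(n))\leq\nu(n)+1$. So $X_n=V_{\bc\nu(n)+1}$ is a scaffold, and its system $\N$ is closed under $g$, and hence under $\varphi$. If $n\geq\bc$ and $X_n$ exists, the condition gives $n<\varphi(n)$, and so $g(n)=\varphi(n)$.

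Now let $\psi\in\Cl(\N)$. By Lemma \ref{scaffold}(ii), there is $\bK$ such that, provably, $X_{\psi(n)}\subseteq\P^{\bK}(X_n)$ whenever $X_n$ exists. Then $\nu(\psi(n))\leq\nu(n)+\bK$. Since $g^{\nu(n)}(0)\leq g(n)$, for such $n\geq\bc$ we obtain
\[
\psi(n)\leq g^{\bK+1}(n)<g^{\bK+2}(n)=\varphi^{\bK+2}(n).
\]

Conversely, let $\varphi$ be maximally powerful in $\N$. If $n\geq\bM$ and $\varphi(n)\leq n$, then $\varphi^*(n)\leq n$, so no iterate of $\varphi$ exceeds $n$ at $n$. Taking $\psi$ to be the identity and enlarging $\bM$, we conclude that, provably, $n<\varphi(n)$ whenever $n\geq\bM$ is the length of a number of $\N$.

Since $\N$ is closed under $g$, Metatheorem \ref{bounding} gives $\bK$ such that, provably, if its number of length $n$ lies in $V_t$, then its number of length $g(n)$ lies in $V_{t+\bK}$. Put $\bc=\max(\bK,\bM)$. Let $A$ be a model of $\E$ in which $n\geq\bc$ and $2_{\bc\nu(n)}$ exists. In $G(A)$ the set $V_{\bK\nu(n)+1}$ exists, for it realises the graph of Ackermann's membership relation below $2_{\bK\nu(n)}$. Induction on $t\leq\nu(n)$, bounded by this set, shows that $\N$ has a number of length $g^t(0)$ in $V_{\bK t+1}$. So $\N$ has a number of length $n$, and $n<\varphi(n)$ holds in $A$. The condition follows by completeness.
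\end{proof}

A regular function provably exceeds the identity from some point on, so the final theorem of \cite{mp}, as an existence statement, is a special case.

\section{Systems of maximal length}\label{maximal}

Call $\M$ \emph{maximal} if $\M\preceq\N$ implies $\N\preceq\M$, for every natural number system $\N$. No system measures all sets \cite[\S10]{mp}, and any system not closed under exponentiation is lengthened by passing to binary numerals \cite[\S12.1]{mp}. Nevertheless, maximal systems exist.

The idea is to thin the cumulative hierarchy so that it still grows exponentially, while each of its members contains nearly all the earlier levels.\footnote{For thin hierarchies in Zermelo set theory, see Mathias \cite{slim}.} Fix $\bq\geq2$, and identify it with the corresponding von Neumann ordinal. Define
\begin{align*}
W_0&=\bq\cup\{\bq\},&D_0&=\{\{\bq\},\{\varnothing,\bq\}\},\\
W_{t+1}&=W_t\cup D_t,&D_{t+1}&=\{W_t\cup Y:\varnothing\neq Y\subseteq D_t\}.
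\end{align*}
The relation $X=W_t$ is $EA_0$, since the recursion up to $t$ takes its values in $\P^2(X)$. If $W_t$ exists, so does $W_{t+1}$.

By induction, $W_t$ is transitive and $W_{t+1}\subseteq\P(W_t)$. Also $D_t\cap W_t=\varnothing$: for the inductive step, every member of $D_{t+1}$ meets $D_t$, whereas every member of $W_{t+1}$ is a subset of $W_t$. It follows that $|D_{t+1}|=2^{|D_t|}-1$, and so, by induction again,
\[
|D_t|>2_t\qquad\mbox{and}\qquad\ell(|W_t|)\leq\bq+t.
\]
Thus $X_n=W_{\ell(n)+1}$ is a scaffold. Let $\M_{\bq}$ be its natural number system. It is closed under exponentiation, because $\ell(2^n)\leq\ell(n)+1$.

\begin{metatheorem}
The systems $\M_{\bq}$, for $\bq\geq2$, are maximal and pairwise incommensurable, and $\ACK\prec\M_{\bq}$.
\end{metatheorem}

\begin{proof}
Suppose that $\M_{\bq}\preceq\N$. Write $F_n$ for the field of the number of $\N$ of length $n$, when there is one. By Lemma \ref{scaffold}(ii), there is $\bK$ such that, provably, if $X_n$ exists then $F_n$ exists and $F_n\subseteq\P^{\bK}(X_n)$. Put $\bc=\bK+\bq+2$. We first prove in $EA_1$ that
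\begin{equation}\label{recover}
\mbox{if $X_n$ exists, then }W_{\ell(n)\monus\bc}\subseteq\TC(F_n)\cup W_0.
\end{equation}
We may assume that $\ell(n)>\bc$. Put $t=\ell(n)-\bc+1$ and $Z=\TC(F_n)$, and suppose that $Z\cap X_n\subseteq W_t$. Since $Z$ is transitive, it follows successively for $r=0,\ldots,\bK$ that $Z\cap\P^r(X_n)\subseteq\P^r(W_t)$. So $F_n\subseteq\P^{\bK}(W_t)$. Comparing sizes gives
\[
\ell(n)\leq\bK+\bq+t=\ell(n)-1,
\]
which is absurd. Hence $Z$ contains a member of $D_u$ for some $u\geq t$. That member includes $W_{u-1}$, and so $W_{t-1}\subseteq Z$. This proves (\ref{recover}).

Still in $EA_1$, suppose only that $F_n$ exists, and put $T=\TC(F_n)\cup W_0$. We show by induction on $m\leq n$ that $X_m$ exists and is a subset of $\P^{\bc+1}(T)$. This is an $EA_0$ statement. It holds for $m=0$, since $W_1\subseteq\P(W_0)$. If it holds for $m<n$, then $X_{m+1}$ exists. Since $F_{m+1}\subseteq F_n$, (\ref{recover}) gives $W_{\ell(m+1)\monus\bc}\subseteq T$, and so $X_{m+1}\subseteq\P^{\bc+1}(T)$. Thus $X_n$ exists. We have shown that $\N\preceq\M_{\bq}$, so $\M_{\bq}$ is maximal.

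Next suppose that $\M_{\bq}\preceq\M_{\bq'}$, and use primes for the sets defined from $\bq'$. By Lemma \ref{scaffold}(ii), there is $\bK$ such that, in the standard model, $W'_{t+1}\subseteq\P^{\bK}(W_{t+1})$ for all $t$. Take $t=\bK+2$. Every member of $D'_{u+1}$ has a member in $D'_u$. So, descending $\bK$ times from a member of $D'_t$, we find a member of $D'_2$ in $W_{t+1}$. It includes $W'_1$, and therefore $\{\bq'\}\in W_{t+1}$. But the only singletons in $W_{t+1}$ are $\{\varnothing\}$ and $\{\bq\}$. Hence $\bq'=\bq$.

Finally, by \cite[\S13]{mp} we have $\ACK\arr{\ell}\mathcal{CH}$, where $\mathcal{CH}$ is the system whose terms are $V_0,V_1,\ldots$. So if $\ACK$ has a number of length $n$, then $V_{\ell(n)+\bq+3}$ exists. The recursion defining $W_{\ell(n)+1}$ can be carried out among the subsets of that level. Thus $\ACK\preceq\M_{\bq}$ for every $\bq$. The inequality is strict, since otherwise $\M_{\bq}\preceq\ACK\preceq\M_{\bq+1}$.
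\end{proof}

\end{document}
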